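\documentclass[10pt]{article}

\usepackage{amsfonts, amssymb, latexsym}
\usepackage{amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\1{{\bf 1}}
\def\0{{\bf 0}}
\def\Z{{\mathbb Z}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}

\title{Spectral characterization is undecidable for families of graphs
with all but $k$ eigenvalues equal to $-2$ or $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For every Diophantine equation we construct a sequence of connected graphs of
bounded rank, whose $m$-th member has a cospectral mate precisely when the
equation has a solution of size at most $m$. Consequently there is a constant
$k$ for which no algorithm decides whether all members of a one-parameter
polynomial family of graphs, with all but $k$ eigenvalues equal to $-2$ or $0$,
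are determined by their adjacency spectrum. The same holds for every set of
prescribed eigenvalues that contains $0$ or $-1$.
\end{abstract}

\section{Introduction}

Cioab\u{a}, Haemers, Vermette and Wong~\cite{chvw} classified the graphs with
at most two adjacency eigenvalues other than $\pm1$, and Cioab\u{a}, Haemers and
Vermette~\cite{chv} did the same for $-2$ and $0$. Both papers take two steps.
First the graphs are arranged in finitely many families. Then the members that
are determined by their spectrum (DS for short) are singled out. The answers are
explicit: the friendship graph with $m$ triangles is DS unless $m=16$, and
$K_{\ell,m}$ is DS unless $\ell m$ has a divisor strictly between $\ell$ and
$m$. This programme has also been carried out for the values $2$ and
$-1$~\cite{llh}, and it has been started for three exceptional eigenvalues and
the values $0$ and $-1$~\cite{h,hst}. Let ${\cal H}_k$ and ${\cal G}_k$ be the
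classes of graphs with at most $k$ eigenvalues (counted with multiplicity)
outside $\{-2,0\}$ and $\{-1,1\}$, respectively. One would like to treat these
classes for every $k$.

Here we show that from some $k$ onwards there is no algorithm for the second
step, even for the simplest families. Let $H$ be a graph on $k$ vertices. The
{\em coclique extension} $H[f_1,\ldots,f_k]$ has a coclique of size $f_i\geq0$
in place of vertex $i$, and two cocliques are completely joined when the
corresponding vertices are adjacent. All but at most $k$ of its eigenvalues are
$0$, so it lies in ${\cal H}_k$. All but at most $k$ eigenvalues of its
complement are $-1$, so the complement lies in ${\cal G}_k$. If $H$ is fixed and
the $f_i$ are integer polynomials in some nonnegative integer parameters, we
speak of a {\em polynomial family}.

Our main result (Theorem~\ref{main}) is that the divisors which govern
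$K_{\ell,m}$ can be replaced by the solutions of an arbitrary Diophantine
equation. For every integer polynomial $P(a,x)$ there is a polynomial family
$G(a,m)$, such that $G(a,m)$ has a cospectral mate if and only if $P(a,x)=0$ has
an integer solution with all $|x_i|\leq m$. By the negative solution of
Hilbert's tenth problem, it is then undecidable whether all members of a
one-parameter polynomial family are DS, for one fixed value of $k$. It matters
that only the single parameter $m$ varies. With many parameters one could just
take the friendship graph with $16+P(a,x)^2$ triangles. In our families the
unknowns $x$ do not occur in the graph, but only in its cospectral mates.

We refer to \cite{dh,kk,x} for the general question which graphs are DS, and to
\cite{dkx} for this question for graphs with few eigenvalues. We know of no
earlier undecidability result on spectral characterization. For homomorphism
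densities, such a result was derived from Hilbert's tenth problem by Hatami and
Norine~\cite{hn}. Some of our ideas have been used before. Probing a graph with
very large cliques goes back to Hoffman~\cite{hof}. Complete bipartite graphs
with a common number of edges give the few eigenvalues in~\cite{dkx}. The plan
of first locating a cospectral mate roughly and then decoding it is also that of
Koval and Kwan~\cite{kk}.

We use three tools. The first is {\em interlacing}: if $M$ is symmetric and $C$
has orthonormal columns, then the eigenvalues of $C^\top MC$ interlace those of
$M$. The second is {\em Weyl's inequality}: adding a symmetric matrix $Z$ to $M$
moves the $i$-th largest eigenvalue by at most $\|Z\|$ (see~\cite{bh} for both).
The third is the theorem of Smith~\cite{s}: a graph has exactly one positive
eigenvalue if and only if its non-isolated vertices induce a complete
multipartite graph. As usual $I$, $J$ and $\1$ are the identity matrix, the
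all-ones matrix and the all-ones vector, and $e_j$ is the $j$-th elementary
symmetric polynomial.

\section{Complete multipartite graphs with stars deleted}\label{stars}

Fix positive integers $h$ and $N$, and put $p=N+4$. For $d\geq1$ let
${\cal X}(d)$ be the set of $h\times N$ matrices with nonnegative integer
entries and all row sums equal to $d$. We number the columns $5,\ldots,p$. Let
$\kappa$ be a large integer depending only on $h$ and $N$, and define
\[
\tau=(2d)^\kappa,\qquad t_i=\tau^{2^{p-i}}\ \ (3\leq i\leq p),\qquad
t_1=t_2=t_3=T .
\]
For $X=(x_{ij})\in{\cal X}(d)$, take the complete multipartite graph with parts
$K_1,\ldots,K_p$ of sizes $t_1,\ldots,t_p$, and delete the edges of $h$
vertex-disjoint stars. The $i$-th star has its centre in $K_4$, and it has
$x_{ij}$ leaves in $K_j$ for $j=5,\ldots,p$. The resulting connected graph is
called $G(X)$. Its order is $n=t_1+\cdots+t_p\leq4T$.

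\begin{thm}\label{gram}
If $\kappa$ is large enough, then the following holds for all $d\geq 1$ and
$X\in{\cal X}(d)$.
\begin{itemize}
\item[(i)]
The graphs cospectral with $G(X)$ are the graphs $G(X')$ with
$X'\in{\cal X}(d)$ and $X'^\top X'=X^\top X$.
\item[(ii)]
The graphs cospectral with the complement of $G(X)$ are the complements of the
graphs in (i).
\end{itemize}
Moreover, $G(X')$ is isomorphic to $G(X)$ if and only if $X'$ is obtained from
$X$ by permuting rows.
\end{thm}

For example, for $N=2$ and $d=4$ the matrices with first columns $(0,3,3)^\top$
and $(1,1,4)^\top$ give nonisomorphic cospectral graphs.

We treat (i) and (ii) together. Let $A$ be the adjacency matrix of $G(X)$, let
$S$ be that of the union of the stars (as a graph on all $n$ vertices), and let
$U$ be the $n\times p$ characteristic matrix of the partition $K_1,\ldots,K_p$.
Put
\[
\begin{array}{llll}
\mbox{in case (i):} & M=A, & F=J-I, & \epsilon=-1,\\
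\mbox{in case (ii):} & M=J-A,\quad & F=I, & \epsilon=1,
\end{array}
\]
where $F$ has order $p$. Then $M=UFU^\top+Z$ with $Z=\epsilon S$. So $M$ has
rank at most $k=p+2h$, and $\|Z\|=\sqrt d$.

Let $G'$ be cospectral with $G(X)$ in case (i), and with its complement in case
(ii). Let $M'$ be the adjacency matrix of $G'$ in case (i), and this matrix plus
$I$ in case (ii). Then $M$ and $M'$ are cospectral $(0,1)$-matrices. A
{\em twin class} of $G'$ is a maximal set of vertices with equal rows in $M'$.

In this section a constant depends only on $h$ and $N$, and not on $\kappa$.
This includes the constants implied by $O(\cdot)$ and $\asymp$. A number is
{\em small} if its absolute value is at most $(2d)^c$ for a constant $c$, and
$\sigma$ stands for a small number $\geq 1$ that may change from line to line.
We choose $\kappa$ last, so that $\tau$ exceeds each of the finitely many small
bounds that occur.

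\subsection{The large twin classes}

\begin{lem}\label{large}
The graph $G'$ has twin classes $Q_1,\ldots,Q_p$ such that $|Q_i|-t_i$ is small
for all $i$, and the block of $M'$ with rows $Q_i$ and columns $Q_j$ equals
$F_{ij}J$.
\end{lem}

\noindent{\bf Proof.}
A $(0,1)$-matrix of rank at most $k$ has at most $2^k$ distinct rows. So there
are at most $2^k$ twin classes, and $M'$ is constant on each block. Call a class
{\em large} if it has at least $L=Cd$ vertices, where the integer constant $C$
is chosen below. The number of vertices outside the large classes is small. Let
$P$ be the matrix of block values of the large classes. For a vertex $v$, let
$b$ be the vector of values that row $v$ takes on the large classes.

We claim that $b$ lies in the column space of $P$. This is obvious when $v$ is
in a large class. Otherwise choose $L$ vertices from each large class. By
interlacing, the eigenvalues of $LP$ and of
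\[
B=\left[\begin{array}{cc} LP & \sqrt L\,b\\ \sqrt L\,b^\top & M'_{vv}\end{array}\right]
\]
interlace those of $M'$. If the claim fails, then there is a vector $y$ with
$Py=\0$ and $b^\top y=1$. Only a constant number of pairs $(P,b)$ are possible,
so one value of $C$ will do for all of them.

\medskip\noindent{\em Case (ii).}
By Weyl's inequality the least eigenvalue of $M'$ is at least $-\sqrt d$. For
large $C$ this forces $P$ to be positive semi-definite. It also proves the
claim, because the quadratic form of $B$ takes the value $1-2\sqrt L$ at
$(y,-1)$. Since $P$ has unit diagonal, $P_{ij}=1$ implies that rows $i$ and $j$
of $P$ are equal, and by the claim the two classes then coincide. Hence $P=I$.

Let $V$ be the matrix with rows $b^\top$. Then $M'-VV^\top$ vanishes in the rows
and columns of the large classes, so it has small norm. Also $V^\top V$ differs
from the diagonal matrix of class sizes by a matrix of small norm. Thus, up to
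small errors, the eigenvalues of $M'$ are the sizes of the large classes
together with zeros. Those of $M$ are $t_1,\ldots,t_p$ together with zeros,
again up to small errors. So the $p$ largest classes are as required.

\medskip\noindent{\em Case (i).}
Now the second largest eigenvalue of $M'$ is at most $\sqrt d$. We have
$P\neq O$, since otherwise $G'$ would have at most $\sigma n<T^2$ edges. For
large $C$ it follows that $P$ has exactly one positive eigenvalue $\lambda$, and
$\lambda\geq1$. Let $f$ be a unit eigenvector for $\lambda$. With respect to the
vectors $(f,0)$ and $(y,1)$, the quadratic form of $B-\sqrt d\,I$ has matrix
\[
\left[\begin{array}{cc}
L\lambda-\sqrt d & \sqrt L\,b^\top f\\
\sqrt L\,b^\top f & 2\sqrt L-\sqrt d\,(y^\top y+1)
\end{array}\right].
\]
This is positive definite for large $C$. Then $B$ would have two eigenvalues
greater than $\sqrt d$, so the claim holds.

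By the claim, distinct large classes have distinct rows in $P$, and a large
class with a zero row consists of isolated vertices of $G'$. By Smith's theorem
the other large classes $Q_1,Q_2,\ldots$ are pairwise completely joined. Let
$s_1\geq s_2\geq\cdots$ be their sizes, followed by zeros. It remains to show
that $s_i-t_i$ is small for $i\leq p$.

For $2\leq j\leq p+1$ consider the sum of the principal $j\times j$ minors of
$M'$, which is determined by the spectrum. A minor vanishes if it involves two
twins or an isolated vertex. A minor with one vertex from each of $j$ classes
$Q_i$ equals $(-1)^{j-1}(j-1)$. Every other nonzero minor has fewer than $j$
vertices in the classes $Q_i$. The same applies to $M$, where the vertices of
$K_i$ outside the stars form a twin class. Therefore
\begin{equation}\label{sym}
|e_j(s)-e_j(t)|\leq\sigma\sum_{i<j}\big(e_i(s)+e_i(t)\big).
\end{equation}
Note that $e_j(s)\asymp s_1\cdots s_j$ and $e_1(s)\leq4T$. So (\ref{sym}) with
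$j=2$ gives $s_1\asymp s_2\asymp T$. By induction, (\ref{sym}) gives
$s_j\asymp t_j$ for $3\leq j\leq p$, and for $j=p+1$ it shows that $s_{p+1}$ is
small. From now on we write $s=(s_1,\ldots,s_p)$. Then
\begin{equation}\label{sym2}
|e_j(s)-e_j(t)|\leq\sigma\, e_{j-1}(t)\qquad(2\leq j\leq p).
\end{equation}

Put $g_s(x)=\prod_j(x-s_j)$ and $g_t(x)=\prod_j(x-t_j)$. Fix $i\geq4$, and let
$\Pi=t_1\cdots t_{i-1}t_i^{p-i}$. For $t_i/2\leq x\leq2t_i$ we have
$e_{j-1}(t)x^{p-j}=O(\Pi)$ for all $j$, and also $Tx^{p-1}=O(\Pi)$. So
(\ref{sym2}) and $|e_1(s)-e_1(t)|\leq4T$ give $|g_s(x)-g_t(x)|\leq\sigma\Pi$. On
the other hand, for $0<\delta\leq t_i/4$ the numbers $g_t(t_i-\delta)$ and
$g_t(t_i+\delta)$ have opposite signs and absolute values $\asymp\delta\Pi$.
Hence $g_s$ has a root at small distance from $t_i$. This root is $s_i$, because
$s_j\asymp t_j$ for all $j$.

Next put $\Sigma=s_1+s_2+s_3$ and $l=t_4+\cdots+t_p$. Counting vertices gives
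$\Sigma\leq3T+\sigma$. By (\ref{sym2}) with $j=2$ and
$s_1s_2+s_1s_3+s_2s_3\leq\Sigma^2/3$, we have
\[
\Sigma^2/3+\Sigma l\geq3T^2+3Tl-\sigma T .
\]
So $\Sigma-3T$ is small. Consequently the set $Y$ of vertices outside
$Q_1,\ldots,Q_p$ has small size.

Finally, the parts $K_1,K_2,K_3$ give $M$ the eigenvalue $-T$ with multiplicity
at least $2$. An eigenvector $w$ of $M'$ for $-T$ has a constant value $w_i$ on
each $Q_i$. We choose $w$ such that $\sum_i s_iw_i=0$, and such that the largest
absolute value of its entries is $1$. The eigenvalue equation at a vertex of
$Q_i$ gives
\begin{equation}\label{ev}
|(s_i-T)w_i|\leq|Y| .
\end{equation}
So $|w_i|\leq\sigma/T$ for $i\geq4$. Put $\eta=\max\{|w_1|,|w_2|,|w_3|\}$. The
eigenvalue equation at $v\in Y$ gives $|w_v|=O(\eta+\sigma/T)$, and hence
$\eta\asymp1$. Since $s_1w_1+s_2w_2+s_3w_3$ is small and
$s_1\asymp s_2\asymp s_3\asymp T$, at least two of $|w_1|,|w_2|,|w_3|$ are
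$\asymp1$. By (\ref{ev}), two of the numbers $s_1-T$, $s_2-T$, $s_3-T$ are
small. Their sum is small, so all three are.
\hfill$\Box$

\subsection{The remaining vertices}

In both cases the set $Y$ of vertices outside $Q_1,\ldots,Q_p$ has small size.
For a vertex $v$ of $G'$, let $b_v\in\{0,1\}^p$ be the vector of values of row
$v$ of $M'$ on $Q_1,\ldots,Q_p$. Let $U'$ be the matrix with rows
$(F^{-1}b_v)^\top$, and put
\[
Z'=M'-U'FU'^\top .
\]
If $v\in Q_i$, then row $v$ of $U'$ is the $i$-th unit vector. It follows that
$Z'$ vanishes outside $Y\times Y$. In case (i) we have
$F^{-1}=\frac1{p-1}J-I$. So the entries of $(p-1)U'$ and $(p-1)Z'$ are integers
bounded by a constant.

\begin{lem}\label{decode}
We have $\tr Z'=0$, $\tr Z'^2=2hd$ and $\tr U'^\top U'=n$. For $i,j\geq4$ and
$0\leq r\leq4$,
\[
(U'^\top Z'^rU')_{ij}=\pm(U^\top Z^rU)_{ij},
\]
where the minus sign can only occur in case (ii) with $i\neq j$.
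\end{lem}

\noindent{\bf Proof.}
Let $D=\diag(t_1,\ldots,t_p)$, and define the power series
\[
\phi(z)=\det(I-zZ),\qquad
W(z)=U^\top U-D+\sum_{r\geq1}z^r\,U^\top Z^rU .
\]
The identity $\det(I-BC)=\det(I-CB)$ gives
\begin{equation}\label{det}
\det(I-zM)=\det F\cdot\phi(z)\cdot\det\big(F^{-1}-zW(z)-zD\big).
\end{equation}
The same holds for $M'$, with $\phi'$ and $W'$ defined from $U'$, $Z'$ and the
same matrix $D$ (the primes are not derivatives). By Lemma~\ref{large}, the
coefficients of $z^0,\ldots,z^{p+12}$ in $\phi$, $W$, $\phi'$ and $W'$ are
small, with denominators dividing a constant.

Keep $W$ and $W'$ fixed, and regard $T,t_4,\ldots,t_p$ in the term $zD$ of
(\ref{det}) as indeterminates. For $j\leq p+12$, the coefficient of $z^j$ is
then a polynomial of degree at most $3$ in $T$ and at most $1$ in each of
$t_4,\ldots,t_p$. Its coefficients are small, with denominators dividing a
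constant. The polynomials for $M$ and $M'$ agree at the actual values of
$T,t_4,\ldots,t_p$. At these values distinct monomials become distinct powers of
$\tau$. Since $\tau$ is large, the two polynomials are identical.

Write $E=F^{-1}-zW$ and $\mu=T^3t_4\cdots t_p$. For distinct $i,j\geq4$, the
coefficients of $\mu$, $\mu/t_i$, $\mu/T$ and $\mu/(t_it_j)$ in
$\phi\det(E-zD)$ are
\[
\begin{array}{ll}
(-z)^p\phi, & (-z)^{p-1}\phi\,E_{ii},\\[2pt]
(-z)^{p-1}\phi\,(E_{11}+E_{22}+E_{33}),\quad &
(-z)^{p-2}\phi\,(E_{ii}E_{jj}-E_{ij}^2).
\end{array}
\]
As $\phi(0)=1$, the series $\phi$, $E_{ii}$, $E_{11}+E_{22}+E_{33}$ and
$E_{ij}^2$ are congruent modulo $z^{13}$ to their counterparts for $M'$. This
gives the three traces, and the statement for $i=j$. Moreover
$(E_{ij}-E'_{ij})(E_{ij}+E'_{ij})\equiv0$ modulo $z^{13}$. In case (i) the
second factor has constant term $2/(p-1)$, so $E_{ij}\equiv E'_{ij}$ modulo
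$z^{13}$. In case (ii) one of the two factors is divisible by $z^7$, so
$W_{ij}\equiv\pm W'_{ij}$ modulo $z^6$.
\hfill$\Box$
\\

\noindent{\bf Proof of Theorem~\ref{gram}.}
First we show that every row of $U'$ is a unit vector. Let $\beta_v$ be the
weight of $b_v$.

In case (i) we have $Z'_{vv}=\beta_v-\beta_v^2/(p-1)$, and row $v$ of $U'$ has
squared length $\beta_v-(p-2)\beta_v^2/(p-1)^2$. So $\tr Z'=0$ and
$\tr U'^\top U'=n$ give $\sum_v\beta_v=(p-1)n$ and $\sum_v\beta_v^2=(p-1)^2n$.
Hence $\beta_v=p-1$ for all $v$, and $F^{-1}b_v$ is a unit vector.

In case (ii), $U'$ is a $(0,1)$-matrix and $Z'$ is integral. By
Lemma~\ref{decode} with $r=0$, the columns $4,\ldots,p$ of $U'$ have disjoint
supports $K'_4,\ldots,K'_p$. By the same lemma with $r=1$, the absolute values
of the entries of $Z'$ in $K'_4\times(K'_5\cup\cdots\cup K'_p)$ add up to at
least $hd$. Since $\tr Z'^2=2hd$, the diagonal of $Z'$ vanishes. As
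$Z'_{vv}=1-\beta_v$, we get $\beta_v=1$ for all $v$.

Thus in both cases $U'$ is the characteristic matrix of a partition
$K'_1,\ldots,K'_p$, with $|K'_i|=t_i$ for $i\geq4$. The matrix $S'=\epsilon Z'$
is integral, and its entries between distinct parts are $0$ or $1$. By
Lemma~\ref{decode} it has $hd$ ones in $K'_4\times(K'_5\cup\cdots\cup K'_p)$.
Since $\tr S'^2=2hd$, these entries and their transposes are the only nonzero
ones. So $S'$ is the adjacency matrix of a bipartite graph. Both $S$ and $S'$
are nonnegative, and therefore
\[
(U'^\top S'^rU')_{ij}=(U^\top S^rU)_{ij}\qquad(i,j\geq4,\ 0\leq r\leq4).
\]

Take $r=2$ and $i=j=4$. Then we see that the squares of the $S'$-degrees of the
vertices in $K'_5\cup\cdots\cup K'_p$ add up to $hd$. So do the degrees
themselves, and hence they are all $0$ or $1$. Thus the edges of $S'$ form
disjoint stars with centres in $K'_4$. Let $d_1,d_2,\ldots$ be their numbers of
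leaves, so that $\sum d_i=hd$. Summing over $i,j\geq5$ for $r=2$ and for $r=4$
gives $\sum d_i^2=hd^2$ and $\sum d_i^3=hd^3$. So $\sum d_i(d_i-d)^2=0$, which
means that there are $h$ stars with $d$ leaves each. Their numbers of leaves in
$K'_5,\ldots,K'_p$ form a matrix $X'\in{\cal X}(d)$, and $r=2$ gives
$X'^\top X'=X^\top X$.

The sizes of $K'_1,K'_2,K'_3$ add up to $3T$. Since $M$ and $M'$ have the same
number of ones, the three sizes also have the same second elementary symmetric
function as $(T,T,T)$. So they all equal $T$. Hence $G'$ is $G(X')$ in case (i),
and its complement in case (ii).

Conversely, we have $\phi(z)=(1-dz^2)^h$ and $S^3=dS$. The matrices $U^\top SU$
and $U^\top S^2U$ are determined by $h$, $d$ and $X^\top X$, because the vector
of column sums of $X$ is $X^\top X\1/d$. So by (\ref{det}) the spectrum of $M$
depends on $X$ only through $X^\top X$.

Finally, the vertices of $K_i$ outside the stars form a twin class of $G(X)$.
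For $i\geq4$ this class is recognized by its size, and $K_i$ is the set of
vertices with no neighbour in it. So an isomorphism from $G(X)$ to $G(X')$
preserves each of $K_4,\ldots,K_p$, and it maps stars to stars. Therefore $X$
and $X'$ have the same rows. The converse is clear.
\hfill$\Box$

\section{Cospectral mates from Diophantine equations}\label{dio}

By Theorem~\ref{gram}, what remains is a problem about integer matrices with a
common Gram matrix. We first put it in a more flexible form.

Let ${\cal S}_1,\ldots,{\cal S}_g$ be finite subsets of $\Z^q$. Assume that each
${\cal S}_j$ is the set of integer solutions of a finite list of inequalities
$\lambda(y)\geq0$, where each $\lambda$ is an affine function with integer
coefficients. Let $n_1,\ldots,n_g$ be positive integers with sum $h$. A
{\em configuration} consists of a multiset of $n_j$ points of ${\cal S}_j$ with
sum $\0$, for each $j$. These points are said to have {\em type} $j$. The
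{\em moment matrix} of the configuration is the sum of $yy^\top$ over all its
$h$ points $y$.

Let $\rho$ be a positive integer that bounds $|y_i|$ and $|\lambda(y)|$ for all
$y\in{\cal S}_1\cup\cdots\cup{\cal S}_g$ and all listed $\lambda$. To a point
$y$ of type $j$ we assign a row with the following entries:
\begin{itemize}
\item
$\chi_1,\ldots,\chi_g$, where $\chi_j=1$ and $\chi_i=0$ for $i\neq j$;
\item
$y_1+\rho,\ldots,y_q+\rho$;
\item
$\lambda(y)+\rho(1-\chi_i)$, for each $i$ and each $\lambda$ in the list of
${\cal S}_i$;
\item
one last entry, which makes the row sum equal to $d=2N\rho$, where $N$ is the
total number of entries.
\end{itemize}
All entries but the last lie between $0$ and $2\rho$. So a configuration gives a
matrix in ${\cal X}(d)$, defined up to the order of its rows, and different
configurations give different matrices.

\begin{lem}\label{conf}
Let $X$ be the matrix of a configuration $\cal C$, and let $X'\in{\cal X}(d)$.
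Then $X'^\top X'=X^\top X$ if and only if $X'$ is the matrix of a configuration
with the same moment matrix as $\cal C$.
\end{lem}

\noindent{\bf Proof.}
Since $\sum_i\chi_i=1$, the entries of a row are fixed linear functions of
$(\chi,y)$, and conversely. So the Gram matrix determines, and is determined by,
the sum of $(\chi,y)(\chi,y)^\top$ over the rows. This sum records the number of
points of each type, the sum of the points of each type, and the moment matrix.
This proves the `if' part.

Suppose $X'^\top X'=X^\top X$. Then $Xc=\0$ implies $X'c=\0$. Both matrices have
row sums $d$, so every affine relation that holds for all rows of $X$ also holds
for all rows of $X'$. Hence each row of $X'$ is given by the formulas above, for
some integer vector $(\chi,y)$ with $\sum_i\chi_i=1$. Its entries are
nonnegative, so exactly one $\chi_j$ equals $1$, and then $y\in{\cal S}_j$. By
the first paragraph these points form a configuration with the same moment
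matrix as $\cal C$.
\hfill$\Box$

\begin{thm}\label{main}
Let $P(a,x)$ be a polynomial with integer coefficients in
$a=(a_1,\ldots,a_\mu)$ and $x=(x_1,\ldots,x_\nu)$. Then there is a polynomial
family of connected graphs $G(a,m)$, such that for all nonnegative integers
$a_1,\ldots,a_\mu,m$ the following are equivalent.
\begin{itemize}
\item[(i)]
$G(a,m)$ is not determined by its spectrum.
\item[(ii)]
The complement of $G(a,m)$ is not determined by its spectrum.
\item[(iii)]
$P(a,x)=0$ has an integer solution with $|x_i|\leq m$ for all $i$.
\end{itemize}
\end{thm}

\noindent{\bf Proof.}
Put $B=2+m+a_1+\cdots+a_\mu$. In this proof a constant depends only on $P$.

\medskip\noindent{\em The equations.}
We compute $P$ one operation at a time (this standard reduction to degree two is
due to Skolem). So we introduce unknowns $z_1,\ldots,z_\omega$, of which the
first $\nu$ are $x_1,\ldots,x_\nu$ and the last is $P(a,x)$. Each $z_i$ with
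$i>\nu$ is an integer constant, a parameter, or the sum or product of two
earlier unknowns. If all $|x_i|\leq m$, then all $|z_i|\leq B^{c_0}$ for a
constant $c_0$. With one more unknown $z_0$ we make the equations homogeneous.
This gives {\em linear equations}
\[
z_i=cz_0,\qquad z_i=a_jz_0,\qquad z_i=z_j+z_l,\qquad z_\omega=0,
\]
and {\em product equations} $z_jz_l=z_iz_0$. Statement (iii) holds if and only
if this system has an integer solution with $z_0=1$ and all $|x_i|\leq m$.

\medskip\noindent{\em The coordinates.}
The space $\Z^q$ has one coordinate for each of $z_0,\ldots,z_\omega$, a
{\em long block} of four further coordinates for each product equation, and
three {\em short blocks} of two further coordinates. For a long block
$(\alpha,\beta,\gamma,\delta)$, and for the $i$-th short block $(\alpha,\beta)$,
we define linear functions on symmetric matrices $\Omega$ by
\[
\psi(\Omega)=\Omega_{\alpha\beta}-\Omega_{\gamma\delta}
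\qquad\mbox{and}\qquad
\theta_i(\Omega)=\Omega_{\alpha\beta},
\]
respectively. The pairs of coordinates that occur in these functions are called
{\em special}. Let $\cal V$ consist of the characteristic vectors of all single
coordinates, all pairs that are not special, and all long blocks. Every $\psi$
and every $\theta_i$ vanishes on $vv^\top$ for $v\in{\cal V}$.

Conversely, let $\Omega$ be a symmetric integer matrix on which all these
functions vanish. Then
\begin{equation}\label{span}
\Omega=\sum_{v\in{\cal V}}c_v\,vv^\top,
\quad\mbox{with integers}\quad c_v=O(\max|\Omega_{\alpha\beta}|).
\end{equation}
To see this, first clear the special entries with the long blocks, then the
other off-diagonal entries with the pairs, and then the diagonal.

The support of each $v\in{\cal V}$ misses one of the three short blocks. Choose
such a block, call it the {\em tag} of $v$, and let $g_v$ be its characteristic
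vector. Let $\Phi_i$ be the number of vectors whose tag is the $i$-th short
block. Put
\[
w_v=Rv+g_v,\qquad\mbox{where }R=B^{c_1}
\]
for a large constant $c_1$. Every $\psi$ vanishes on $w_vw_v^\top$. Moreover
$\theta_i(w_vw_v^\top)$ equals $1$ if the $i$-th short block is the tag of $v$,
and $0$ otherwise.

For $z=(z_0,\ldots,z_\omega)$ define $y(z)\in\Z^q$ as follows. The first
coordinates are $z$ itself, the long block of the equation $z_jz_l=z_iz_0$
contains $(z_j,z_l,z_i,z_0)$, and the $i$-th short block contains
$(z_0,\Phi_iz_0)$. For $y=y(z)$ we then have
\[
\psi(yy^\top)=z_jz_l-z_iz_0,\qquad \theta_i(yy^\top)=\Phi_iz_0^2 .
\]

\medskip\noindent{\em The configuration.}
We use the following types.
\begin{itemize}
\item
One {\em main} type, with two points. Its set consists of the vectors $y(z)$,
where $z$ is an integer solution of the linear equations with $|z_0|\leq1$, all
$|x_i|\leq m$ and all $|z_i|\leq B^{c_0}$.
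\item
For each $v\in{\cal V}$ a {\em reserve} type, with two points and set
$\{-w_v,\0,w_v\}$.
\item
For each $v\in{\cal V}$ a {\em slack} type, with eight points and set
$\{cv: c\in\Z,\ |c|\leq2R\}$.
\end{itemize}
Each set is defined by a constant number of linear inequalities, whose
coefficients are integer polynomials in $a$ and $m$. For the last two kinds we
use here that $w_v$ and $v$ have a coordinate equal to $1$. So $h$ and $N$ are
constants, and we may take $\rho=B^{c_2}$ for a constant $c_2$.

Let $\cal C$ be the configuration in which the reserve points are $\pm w_v$, and
all other points are $\0$. Let $X$ be its matrix, and put $G(a,m)=G(X)$. The
entries of $X$, and the numbers $d,t_1,\ldots,t_p$, are integer polynomials in
$a$ and $m$. The graph $G(X)$ is a coclique extension of a fixed graph. Its
cocliques are the $h$ centres, the $hN$ sets of leaves of one star in one part,
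and the remainders of the $p$ parts. So $G(a,m)$ is a polynomial family. By
Theorem~\ref{gram} and Lemma~\ref{conf}, each of (i) and (ii) holds if and only
if some configuration ${\cal C}'\neq{\cal C}$ has the same moment matrix as
$\cal C$.

\medskip\noindent{\em A second configuration gives a solution.}
Let $\pm y$, with $y=y(z)$, be the main points of such a ${\cal C}'$. Let
$\cal D$ be the set of $v\in{\cal V}$ whose two reserve points are $\0$. For the
other $v$ these points are $\pm w_v$. Equality of the moment matrices means that
\begin{equation}\label{mom}
2yy^\top+\sum_{v\in{\cal V}}\xi_v\,vv^\top=2\sum_{v\in{\cal D}}w_vw_v^\top ,
\end{equation}
where $\xi_v$ is the sum of $c^2$ over the slack points $cv$. If $\cal D$ is
empty, then taking traces gives $y=\0$ and all $\xi_v=0$, so that
${\cal C}'={\cal C}$. Thus $\cal D$ is not empty. Apply $\theta_i$ to
(\ref{mom}), where the $i$-th short block is the tag of a member of $\cal D$.
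This gives $z_0\neq0$, and after replacing $y$ by $-y$ if necessary we have
$z_0=1$. Applying the functions $\psi$ to (\ref{mom}) shows that $z$ satisfies
the product equations. So (iii) holds.

\medskip\noindent{\em A solution gives a second configuration.}
Assume (iii), let $z$ be the corresponding solution with $z_0=1$, and put
$y=y(z)$. All functions $\psi$ and $\theta_i$ vanish on
\[
\Omega=\sum_{v\in{\cal V}}\big(w_vw_v^\top-R^2vv^\top\big)-yy^\top .
\]
The entries of $\Omega$ are $O(R+B^{2c_0})$. So if $c_1$ is large enough, then
the integers $c_v$ in (\ref{span}) satisfy $|c_v|\leq R^2$, and we have
\[
yy^\top+\sum_{v\in{\cal V}}(R^2+c_v)\,vv^\top=\sum_{v\in{\cal V}}w_vw_v^\top .
\]
By Lagrange's theorem, $R^2+c_v$ is the sum of the squares of four integers
$c$, each with $|c|\leq2R$. Take the eight vectors $\pm cv$ as the slack points
for $v$, take $\pm y$ as the main points, and let all reserve points be $\0$.
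This configuration differs from $\cal C$, and it has the same moment matrix.
\hfill$\Box$

\section{Conclusions}

The theorem of Davis, Putnam, Robinson and Matiyasevich (see~\cite{mat}) states
that every recursively enumerable set $\cal R$ of nonnegative integers has the
form $\{\ell: P(\ell,x)=0\mbox{ for some }x\in\Z^\nu\}$, for some integer
polynomial $P$. Apply Theorem~\ref{main} to this polynomial. Then $G(\ell,m)$ is
DS for all $m$ if and only if $\ell\notin{\cal R}$. By choosing $\cal R$ to be
nonrecursive we obtain the following.

\begin{thm}\label{undec}
There exist an integer $k$ and a polynomial family of connected graphs
$G(\ell,m)$, each with at most $k$ nonzero eigenvalues, such that no algorithm
decides for given $\ell$ whether $G(\ell,m)$ is determined by its spectrum for
all $m$. The same holds for the complements of these graphs, which have at most
$k$ eigenvalues different from $-1$.
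\end{thm}

So the second step of the programme in \cite{chvw,chv} has no algorithmic
solution for ${\cal H}_k$ or ${\cal G}_k$ once $k$ is large enough. The same
applies to any set of prescribed eigenvalues that contains $0$ or $-1$.

\begin{cor}
Let $G(\ell,m)$ be the family of Theorem~\ref{undec}.
\begin{itemize}
\item[(i)]
No computable function of $\ell$ bounds the least $m$ for which $G(\ell,m)$ is
not DS, for all $\ell$ for which such an $m$ exists.
\item[(ii)]
If ZFC is consistent, then for some $\ell$ all graphs $G(\ell,m)$ are DS, but
this cannot be proved in ZFC.
\end{itemize}
\end{cor}

\noindent{\bf Proof.}
Whether a single graph is DS can be decided by a finite search, so a computable
bound would contradict Theorem~\ref{undec}. For (ii), consider the set of $\ell$
for which ZFC proves that all $G(\ell,m)$ are DS. This set is recursively
enumerable. A cospectral mate can be verified in ZFC, so by consistency the set
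is disjoint from $\cal R$. It is not the whole complement of $\cal R$, because
that complement is not recursively enumerable.
\hfill$\Box$
\\

Thus the exception $m=16$ for the friendship graphs is a mild instance of
something that cannot be controlled in general. As another example, the Riemann
hypothesis is equivalent to the insolubility of one particular Diophantine
equation~\cite{dmr}. By Theorem~\ref{main} it is therefore equivalent to the
statement that all graphs in one particular one-parameter polynomial family are
DS.

The value of $k$ given by our proof is very large, and we do not know the
smallest $k$ for which Theorem~\ref{undec} holds. In particular we claim nothing
about ${\cal H}_3$. Our polynomials also have high degree, and we leave open
whether the problem is decidable when the cocliques grow linearly with $m$.
Finally, our graphs are very special, so the results have no bearing on the
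conjecture that almost all graphs are DS.

\end{document}
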